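# How rarely can $k$ random points be in convex position?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_k$ be the infimum, over all planar distributions giving no mass to lines, of the probability that $k$ independent points are in convex position. The known bounds on $-k^{-2}\log_2c_k$ were asymptotically $1/8$ and $1$, the latter coming from the Erdős–Szekeres theorem. We show that this theorem does not give the right exponent, and narrow the range to $[1/2,\,91/108]$. We also raise from $1/4$ to $27/91$ the constant in the lower bound for the Erdős–Hammer problem on the number of convex subsets. The exact exponents are not determined.

## 1 Introduction

Logarithms and entropies are in base 2. Finite subsets of the plane have no three collinear points and no two equal abscissas. We write $p<q$ if $p$ is left of $q$, and $s_{pq}$ for the slope of $pq$. A set is a *cup* (a *cap*) if the slopes of its successive edges increase (decrease). It is *convex* if it is in convex position. Sets of at most two points, including the empty set, have all three properties.

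Let $U(P)$, $C(P)$, $W(P)$ and $N_k(P)$ be the numbers of cups, caps, convex subsets and convex $k$-subsets of $P$. Put
$$f(n)=\min_{|P|=n}W(P),\qquad c_k=\lim_{n\to\infty}\ \min_{|P|=n}N_k(P)\Big/\binom nk .$$
By averaging, the last ratio is nondecreasing in $n$. The limit equals the infimum in the abstract: sample $n$ points for one inequality, and replace the points of $P$ by small disks for the other.

The study of $c_k$ goes back to Erdős and Guy [5], and that of $f$ to Erdős and Hammer [4]. The known asymptotic lower bounds have a common origin. If any $ES(k)$ points contain a convex $k$-subset, then
$$N_k(P)\ge\binom nk\Big/\binom{ES(k)}k .$$
With Suk's theorem $ES(k)=2^{k+o(k)}$ [15], this gives
$$c_k\ge 2^{-(1+o(1))k^2},\qquad f(n)\ge 2^{(1/4-o(1))\log^2n}.$$
Since $ES(k)>2^{k-2}$ [7], even the Erdős–Szekeres conjecture would not improve the constants $1$ and $1/4$. Our purpose is to decide whether they are the true constants. Neither is.

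**Theorem 1.** *Let $\beta=27/91$ and $\gamma=1/(4\beta)=91/108$.*

- *(i) Every set $P$ of $n$ points satisfies $U(P)\,C(P)\ge2^{(\beta-o(1))\log^2n}$.*
- *(ii) $f(n)\ge2^{(\beta-o(1))\log^2n}$.*
- *(iii) $c_k\ge2^{-(\gamma+o(1))k^2}$.*
- *(iv) $c_k\le2^{-(1/2-o(1))k^2}$.*

Our argument loosely resembles Marckert's treatment of the disk [12]. He moves a curve pinned at marked points until it meets a sample point, and cuts the configuration at the contact. The pieces are *bi-pointed*, that is, they have two fixed ends, and their contributions multiply.

Here we move pinned lines. The recursion at the contacts gives an inequality rather than a formula. We use bi-pointed pieces twice: to cut this recursion into short phases, and to close cups and caps into polygons. The gain over the Erdős–Szekeres bound comes from an entropy argument that treats several scales at once.

Choi, Lidický, Kim and Joo [2] record the present bounds as
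$$1\Big/\binom{ES(k)}k\le c_k\le2^{-k^2/8+O(k\log k)};$$
see also Goaoc et al. [8]. Statements (iii) and (iv) improve both exponents. The main work is in (i)–(iii). Statement (iv) uses a standard iterated blow-up, which I recall being applied informally to $f$, and I claim no originality for that construction.

We use three classical results.

- **(T1)** The largest set with no cup and no cap of $t+2$ points has $\binom{2t}t$ points [6].
- **(T2)** The length of a sequence of distinct reals is at most the product of the lengths of its longest increasing and longest decreasing subsequences [6].
- **(T3)** If a family of sets is closed under taking subsets and has $M_a$ members of size $a$, then $M_b\ge M_a^{b/a}$ for $1\le b\le a$. This is the Loomis–Whitney inequality, applied to members listed in a fixed order.

**Additional references.** For the uniform distribution in a convex body, the probability of convex position is far larger, namely $k^{-(2+o(1))k}$ (Bárány [1]). Suk's error term is improved in [10, 16]. Sweeping by slopes goes back to Goodman and Pollack [9], and recursions like (1) below to Chvátal and Klincsek [3]. Moshkovitz and Shapira [13] encode points by lattice paths to prove (T1). The random tests of Section 2.1 are in the spirit of Körner's graph entropy [11]. Section 2.2 adapts arguments of Pór and Valtr [14] and of Suk [15].

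## 2 Proof of Theorem 1

### 2.1 Proof of (i)

Let $|P|=n\ge2$, and put
$$X=\lfloor\log U(P)\rfloor,\qquad Y=\lfloor\log C(P)\rfloor,\qquad T=\log\big(U(P)C(P)\big).$$
Pin a line at each point, and let the common slope $s$ of these lines grow from $-\infty$ to $+\infty$. Let $u_q(s)$ count the cups with rightmost point $q$ and all slopes at most $s$. Let $d_p(s)$ count the caps with leftmost point $p$ and all slopes at most $s$.

Both counts start at 1, and change only when the line meets another point. For $p<q$ and $s=s_{pq}$, removing the edge $pq$ gives
$$u_q(s)=u_q(s^-)+u_p(s),\qquad d_p(s)=d_p(s^-)+d_q(s).\tag1$$

The *state* of $p$ is $(x_p(s),y_p(s))=(\lfloor\log u_p(s)\rfloor,\lfloor\log d_p(s)\rfloor)$. Fix a north-east lattice path $\pi_p$ from $(0,0)$ to $(X,Y)$ through all the states of $p$. For $p<q$ and $s=s_{pq}$, put
$$\lambda(p,q)=\lambda(q,p)=\min\{x_q(s)-x_p(s),\ y_p(s)-y_q(s)\}.$$

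**Proposition 2.** *For every integer $g\ge1$ there is $S\subset P$ with $|S|\ge n2^{-g}/(16T)$ and the following property. For all $p\in S$ and $j\ge1$, fewer than $2^{(j-1)g}$ other points $q\in S$ have $\lambda(p,q)<jg$. In particular, $\lambda\ge g$ on $S$.*

**Proof.** By (1), $u_p(s)/u_q(s)\le\ln\big(u_q(s)/u_q(s^-)\big)$ at $s=s_{pq}$, and similarly for $d$. These logarithms telescope, so
$$\sum_{p<q}2^{-\lambda(p,q)}\le2\sum_{p<q}\Big(\frac{u_p}{u_q}+\frac{d_q}{d_p}\Big)(s_{pq})\le2nT.$$
Keep each point independently with probability $\theta=2^{-g}/(8T)$. Then delete every $p$ for which the sum of $2^{-\lambda(p,q)}$ over the other kept points exceeds $2^{-g}$. The expected number of deletions is at most $2^{g+1}\theta^2\cdot2nT=\theta n/2$. Some outcome therefore leaves at least $\theta n/2$ points, and they have the required property. $\square$

The unit square with lower left corner $(g\xi,g\eta)$, where $\xi,\eta\in\mathbb Z$, is called *marked*, with *index* $(\xi,\eta)$. A *$j$-block* consists of $j^2$ marked squares, given by $j$ consecutive values of each index.

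If $p<q$ and $\lambda(p,q)\ge jg$, the rectangle spanned by the two states at time $s_{pq}$ contains a $j$-block. This block lies below $\pi_p$ and above $\pi_q$. Monotone paths split an $A\times B$ array in at most $\binom{A+B}A$ ways, so Proposition 2 gives
$$n\le16\,T\,2^g\binom{\lceil X/g\rceil+\lceil Y/g\rceil}{\lceil X/g\rceil}.\tag2$$
This yields only the constant $1/4$. To do better we use $j=1,\dots,6$ together.

**Cutting into bi-pointed pieces.** Put $L=\log n$. We may assume $T\le L^2$. Fix an integer $R\ge11$, put $K=25R^2$ and $g=\lfloor9L/91\rfloor$, and let $L\to\infty$.

Take $S$ from Proposition 2. At the cost of a factor $(L^2+1)^K$ in its size, we may assume that all its paths are at a common vertex $Z_i$ after $\lfloor i(X+Y)/K\rfloor$ steps, for $0\le i\le K$. Thus $|S|\ge2^{L-g-o(L)}$. Let $T_i$ be the number of steps from $Z_{i-1}$ to $Z_i$.

For $p,q\in S$, the two states at time $s_{pq}$ are incomparable in the coordinatewise order, while each is comparable with every $Z_i$. So neither equals any $Z_i$, and both lie in one box $[Z_{i-1},Z_i]$. We call $i$ the *phase* of the pair.

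Among the pairs containing a given point, the phase is nondecreasing in the slope. If $p<q<r$, then $s_{pr}$ lies between $s_{pq}$ and $s_{qr}$, so the phase of $pr$ lies weakly between those of $pq$ and $qr$. Consequently, reversing the order $<$ on all pairs of phase at most $i$ creates no cyclic triple. It gives a linear order $<_i$.

Fix a phase $i$. Let $a(p),b(p)\in\{0,\dots,|S|-1\}$ be the ranks of $p$ in $<_{i-1}$ and $<_i$. A pair has phase $i$ exactly when $a$ and $b$ order it differently.

The *letter* of $p$ records which marked squares of the box lie below $\pi_p$. There are at most $2^{T_i/g+2}\le2^{11L/K}$ letters. The two points of a pair of phase $i$ have different letters. Hence $a$ and $b$ induce the same order on each *class* of points with a common letter.

For $E$ a power of 2, the *$E$-cell* of $p$ is
$$V_E(p)=\big(\lfloor a(p)/E\rfloor,\ \lfloor b(p)/E\rfloor\big),$$
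and $V_\infty$ is constant. Put $\Theta=2^{\lceil12L/K\rceil}$, so that $\Theta^{2R}\le2^{L/R}\le2^g$. We consider the scales
$$E=2^{(j-1)g}\,\Theta^{2r},\qquad 2\le j\le6,\quad0\le r<R.\tag3$$
Call $p$ *regular* if, in every phase and at every scale (3), the following hold.

- **(R1)** The class of $p$ has at least $2E$ members before $p$ and $2E$ after it. The nearest $2E$ on each side are within $\Theta E$ of $p$ in both $a$ and $b$.
- **(R2)** Both $a(p)$ and $b(p)$ are at distance more than $2\Theta E$ from every multiple of $\Theta^2E$.

Along a class, the increments of $a$ over $2E$ consecutive steps sum to at most $2E|S|$, and the same holds for $b$. So, for a given phase and scale, (R1) fails for at most $2^{11L/K}(4E+8|S|/\Theta)$ points. Condition (R2) fails for $O(|S|/\Theta+\Theta E)$ points. Both numbers are $o(|S|)$, because $\Theta^2E\le2^{6g}$ and $7g<0.7L$. The set $S^*$ of regular points therefore has at least $|S|/2$ elements.

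**Proposition 3.** *Let $j$ and $E$ be as in (3). Suppose that $p,q\in S^*$ form a pair of phase $i$ and lie in different $\Theta^2E$-cells. If $p',q'\in S^*$ lie in the $E$-cells of $p$ and $q$ respectively, then their letters disagree on every square of some $j$-block.*

**Proof.** Say $a(p)<a(q)$ and $b(p)>b(q)$. Then $a(p')<a(q')+E$ and $b(p')>b(q')-E$. By (R2), either $a(q')-a(p')>\Theta E$ or $b(p')-b(q')>\Theta E$.

In the first case, take the members of the class of $p'$ lying between $E$ and $2E$ steps after it. In the second case, take those lying between $E$ and $2E$ steps before it. By (R1), each such point $p''$ has $a(p'')<a(q')$ and $b(p'')>b(q')$, so $p''q'$ has phase $i$.

There are more than $2^{(j-1)g}$ such points. By Proposition 2, one of them has $\lambda(p'',q')\ge jg$. It has the same letter as $p'$, which proves the claim. $\square$

**The entropy in one phase.** In $(\mathbb Z/6\mathbb Z)^2$, consider the decreasing chain of subgroups
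$$G_1=(\mathbb Z/6\mathbb Z)^2,\qquad G_2=\{\xi\equiv\eta\bmod3\},\qquad G_3=\langle(2,2),(3,0)\rangle,$$
$$G_4=G_5=\langle(2,2)\rangle,\qquad G_6=\{0\}.$$
Their orders are $36,12,6,3,3,1$.

Every $j$-block has an index in every coset of $G_j$. This is clear for $j=1$ and $j=6$. For the other values:

- If $j=2$, then $\xi-\eta$ takes three consecutive values on the block.
- If $j=3$, some row has the required parity, and in that row the coset has period 3.
- If $j=4$ or $5$, each coordinate excludes at most one of the three elements of the coset.

Take a uniform point of $S^*$. For a coset $\Gamma$, let $B_\Gamma$ be its letter in phase $i$, restricted to the indices in $\Gamma$. Put
$$\phi_j(E)=\frac1{36}\sum_{\Gamma\text{ coset of }G_j}H(B_\Gamma\mid V_E).$$
These functions are nonnegative and nondecreasing in $E$. Each coset of $G_j$ is a disjoint union of cosets of $G_{j+1}$. Subadditivity of entropy and the count of splittings of an array therefore give
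$$\phi_1\le\phi_2\le\dots\le\phi_6\le\phi_6(\infty)\le\frac{T_i}{6g}+2.$$

For each $2\le j\le6$, telescoping over $r$ in (3) gives a scale $E_j$ such that, with $F_j=\Theta^2E_j$,
$$\phi_j(F_j)-\phi_j(E_j)\le\phi_6(\infty)/R.$$
Set $E_1=1$, $F_7=\infty$, and
$$I_{i,j}=|G_j|\,\big(\phi_j(F_{j+1})-\phi_j(E_j)\big),\qquad1\le j\le6.$$
Since $\phi_{j-1}(F_j)\le\phi_j(F_j)$, we obtain
$$\sum_{j=1}^6\frac{I_{i,j}}{|G_j|}\le\Big(1+\frac5R\Big)\Big(\frac{T_i}{6g}+2\Big).\tag4$$

**Random tests.** The number $I_{i,j}$ is the average of the conditional mutual information $I(B_\Gamma;V_{E_j}\mid V_{F_{j+1}})$ over the cosets of $G_j$. Fix a coset $\Gamma$ for which this information is at most the average.

Define *test $(i,j)$* as follows. In each $F_{j+1}$-cell meeting $S^*$, draw a uniform point of $S^*$. A point $p\in S^*$ passes if some point of $S^*$ in its $E_j$-cell has the same $B_\Gamma$ as the point drawn in its $F_{j+1}$-cell. All tests are independent.

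Let $\nu$ and $\nu'$ be the laws of $B_\Gamma$ in the large and the small cell of $p$. Then $p$ passes with probability $\nu(\operatorname{supp}\nu')$. By Jensen's inequality this is at least $2^{-D(\nu'\|\nu)}$, where $D$ is relative entropy. The mean of $D(\nu'\|\nu)$ over $p$ is the information above.

Now fix $j$, and call $p$ a *survivor* if it passes every test $(i,l)$ with $1\le i\le K$ and $l\ge j$. By Jensen's inequality again, the expected number of survivors is at least
$$|S^*|\;2^{-\sum_i\sum_{l\ge j}I_{i,l}}.$$

Consider two survivors, and let $i$ be the phase of their pair. They share an $F_7$-cell. Suppose they share an $F_{l+1}$-cell, where $l\ge j$. Then their $E_l$-cells contain points with equal $B_\Gamma$.

- If $l\ge2$, Proposition 3 forces them to share an $F_l$-cell, since every $l$-block meets $\Gamma$.
- If $l=1$, their own letters are equal, which is impossible.

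So for $j=1$ there is at most one survivor, and for $j\ge2$ any two survivors share an $F_j$-cell in some phase. An $F$-cell has at most $F$ points. In all cases there are at most $K2^{(j-1)g+L/R}$ survivors, whence
$$\sum_{i=1}^K\sum_{l\ge j}I_{i,l}\ge L-jg-L/R-o(L).\tag5$$

Sum (5) with the weights $(w_1,\dots,w_6)=\frac1{36}(1,2,3,6,0,24)$. They satisfy $\sum_{j\le l}w_j=1/|G_l|$ and $\sum_jjw_j=91/18$. Combining with (4),
$$\Big(1+\frac5R\Big)\Big(\frac T{6g}+2K\Big)\ge L-\frac{91}{18}\,g-\frac LR-o(L)=\frac L2-\frac LR-o(L).$$
Since $6g\sim54L/91$ and $R$ is arbitrarily large, (i) follows. $\square$

### 2.2 Proof of (ii)

A *frame* for a set is a system of projective coordinates whose line at infinity misses its convex hull. Convexity of subsets does not depend on the frame. In all our frames the points have distinct abscissas and distinct ordinates. A set is *increasing* (*decreasing*) if all its slopes are positive (negative).

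For $0<z\le1$, let $W_z(Q)$ be the sum of $z^{|A|}$ over the convex subsets $A$ of $Q$. Define $U_z^\pm$ and $C_z^\pm$ in the same way for increasing ($+$) and decreasing ($-$) cups and caps. Put $T_z^+=\log(U_z^+C_z^+)$. These sums are the expected counts in a *$z$-sample*, which keeps each point independently with probability $z$.

**Proposition 4.** *Let $r,R\ge1$, $t=2r(R+1)+1$ and $0<z\le1$. Suppose that, in some frame, at least $\rho|S|^t$ of the $t$-subsets of $S$ are increasing cups or increasing caps. Then there are disjoint $Q_1,\dots,Q_R\subset S$, each of size at least $\rho|S|/2$, and a new frame for their union $Q$ in which:*

- *(a) for $l<l'$, the union of an increasing cap of $Q_l$ and an increasing cup of $Q_{l'}$ is convex;*
- *(b) $U_z^-(Q)\le W_z(S)^{1/r}$;*
- *(c) every decreasing pair of $Q$ was increasing in the old frame.*

**Proof.** After a half-turn if necessary, at least half of the given subsets are caps. By averaging, we can fix the points $e_0<\dots<e_{r(R+1)}$ in odd positions so that they have at least $\frac\rho2|S|^{r(R+1)}$ completions to such a cap. Let $A_l$ be the set of points that occur between $e_{l-1}$ and $e_l$ in these completions. Then $|A_l|\ge\rho|S|/2$.

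Divide the $A_l$ into $r$ consecutive groups of $R+1$ sets, and discard the last set of each group. Each group now lies between two fixed points $v=e_h$ and $w=e_{h+R}$. A *bi-pointed chain* of the group is a subset of its union that forms a cap with $v$ and $w$.

Choose one chain in each group. Together with their ends, these chains form a cap. Indeed, each consecutive triple at a junction has at most one non-fixed point, and so lies in a completion. The product of the $r$ weighted counts of chains is therefore at most $W_z(S)$. Let $Q_1,\dots,Q_R$ be the sets of a group whose count is at most $W_z(S)^{1/r}$.

Give a point $p$ above the line $vw$ the coordinates $(\cot\angle pvw,\ \cot\angle pwv)$. This is a projective map. It sends the line $vw$ to infinity, and the triangle $pvw$ to the quadrant north-east of $p$. Hence the bi-pointed chains become exactly the decreasing cups, which proves (b).

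A decreasing pair is such a chain, say $v<p<p'<w$ in the old frame. There $s_{pp'}>s_{p'w}>0$, which proves (c).

Finally, comparison with a fixed point between $Q_l$ and $Q_{l'}$ shows that every point of $Q_l$ is now north-west of every point of $Q_{l'}$. Each point of an increasing cap of $Q_l$ has a line of positive slope through it with the rest of the cap strictly below. All of $Q_{l'}$ is also below this line. The symmetric statement holds for the cup, and (a) follows. $\square$

A shear makes any $S$ increasing. By (T1) and averaging, the hypothesis then holds for large $|S|$, with $\rho>0$ depending only on $t$.

**Proposition 5.** *For $0<\eta<1$ there is $\delta(\eta)>0$ such that the following holds for large $k$. Suppose that*
$$W_z(Q)\le2^{39k^2},\qquad U_z^-(Q)\le2^{\delta(\eta)k^2},\qquad z|Q|=2^m,\qquad2\eta k\le m\le12k.$$
*Then, with probability at least $1/2$, a $z$-sample of $Q$ contains an increasing set of at least $2^{m-\eta k}$ points. Moreover, $T_z^+(Q)\ge\beta m^2-8\eta k^2$.*

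**Proof.** By the Markov and Chebyshev inequalities, with probability at least $1/2$ the sample has at least $2^{m-1}$ points, and its counts $W,U^-,U^+,C^+$ are at most ten times their expectations.

Apply (2), with $g=\lceil\eta k/3\rceil$, to a decreasing subset of such a sample. We have $\lceil X/g\rceil\le4\delta k/\eta$ and $\lceil Y/g\rceil\le120k/\eta$. For $\delta$ small enough, the binomial coefficient is at most $2^{\eta k/3}$. So the subset has at most $2^{\eta k-1}$ points, and (T2) gives the increasing set.

Statement (i) for that set yields
$$T_z^+(Q)\ge\beta(m-\eta k)^2-o(k^2)\ge\beta m^2-8\eta k^2.\qquad\square$$

*Proof of Theorem 1(ii).* Let $|P|=n$ and $k=\lceil\log n\rceil$. We may assume $W(P)\le2^{k^2}$. Fix $\eta$, $R$ and $r\ge1/\delta(\eta)$. After a shear, apply Propositions 4 and 5 with $z=1$. Each $Q_l$ satisfies $T_1^+(Q_l)\ge(\beta-8\eta-o(1))k^2$.

By (a), $C_1^+(Q_l)\,U_1^+(Q_{l+1})\le W(P)$. Also $U_1^+(Q_1)\le W(P)$ and $C_1^+(Q_R)\le W(P)$. Multiplying these inequalities,
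$$(R+1)\log W(P)\ge R(\beta-8\eta-o(1))k^2.$$
Now take $R$ large and $\eta$ small. $\square$

### 2.3 Proof of (iii)

We must now prescribe the number of vertices. Fix a small $\varepsilon>0$ with $1/\varepsilon$ an integer, let $k$ be large, and put
$$n=2^{12k},\qquad z_j=2^{j\varepsilon k}/n\quad(0\le j\le12/\varepsilon).$$
Implied constants may depend on $\varepsilon$.

**Proposition 6.** *Let $j<12/\varepsilon$. Let $Q$ be a nonempty set in a frame, with $|Q|\le n$ and $W_{z_j}(Q)\le2^{39k^2}$. There is $Q'\subset Q$ with $|Q'|\ge k^{-O(1)}|Q|$ for which one of the following holds.*

- *(A) $T^+_{z_{j+1}}(Q')\le13k^2$.*
- *(B) For some $l\le j$ and $0<h<k$, the number of increasing $h$-point cups of $Q$ times the number of its increasing $(k-h)$-point caps is at least*
$$n^k\,2^{\,T^+_{z_l}(Q')-l\varepsilon k^2-3\varepsilon k^2}.$$

**Proof.** Define $u_q(s)$ on $Q$ as in Section 2.1, but give a cup with $a$ edges the weight $z_j^a$. Then $1\le u_q\le2^{40k^2}$. For $p<q$ we have $u_p(s_{pq})\le u_q(s_{pq})$, because replacing the last point $p$ of a cup by $q$ is a weight-preserving injection.

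An edge $pq$ of slope $s>0$ is in *stage $i$* if $\log u_p(s)$ and $\log u_q(s)$ both lie in $[i\varepsilon k^2,(i+1)\varepsilon k^2)$. There are $O(1)$ stages. For a cup $p<q<r$,
$$u_p(s_{pq})\le u_p(s_{pr})\le u_r(s_{pr})\le u_r(s_{qr}).$$
So the cups with all edges in a given stage form a family closed under taking subsets. A half-turn of the plane defines stages for caps, and everything below applies to them too.

We shrink $Q$ by treating the cup stages in increasing order, and then the cap stages. At a given stage, let $N(q,a)$ count the cups of the current set that end at $q$ and have $a$ edges, all in this stage. Then $N(q,0)=1$, and
$$N(q,a)\,z_j^a\le2^{\varepsilon k^2},\qquad N(q,b)\ge N(q,a)^{b/a}\quad(1\le b\le a).\tag6$$
The second inequality is (T3). For the first, a counted cup of stage $i$ with $a\ge1$ has extensions to the left of total weight at least $2^{i\varepsilon k^2}$. For fixed $a$ the extended cups are distinct, and their total weight is less than $2^{(i+1)\varepsilon k^2}$.

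For $l\le j+1$, let $a_l(q)$ be the smallest maximizer of $N(q,a)z_l^a$, and let $v_l(q)\ge0$ be the logarithm of the maximum. Keep the points $q$ with the most frequent value of the list
$$\big(\min\{a_l(q),k\},\ \lfloor\min\{v_l(q),12k^2\}\rfloor\big)_{0\le l\le j+1},$$
and call this value $(a_l,v_l)_l$. This costs a factor $k^{O(1)}$. Let $Q'$ be the set left after all stages.

By (6), $v_l(q)\le\varepsilon k^2$ for $l\le j$. Since $N(q,a)\le n^a$, we also have $a_0=0$ and $v_l(q)\le12k\,a_l(q)$.

Take an increasing cup of $Q'$. Group its vertices by the interval containing $\log u$ at the incoming slope, using the outgoing slope for the first vertex. This splits the cup into at most one piece per stage, each with all its edges in that stage. A piece has at most $n$ possible last points and $n$ possible lengths. Caps split in the same way. Hence, with sums over all cup and cap stages,
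$$T^+_{z_l}(Q')\le\sum v_l+O(k),\tag7$$
provided no $v_l$ was truncated. This proviso holds for $l\le j$. If $\sum a_{j+1}<k-2$, it also holds for $l=j+1$, and (7) gives (A).

Otherwise, choose $l\le j$ with $\sum a_l<k-2\le\sum a_{l+1}$. Change the lengths from $a_l$ to $a_{l+1}$ one stage at a time, until their sum reaches $k-2$. Shorten the last changed length so that the sum is exactly $k-2$.

In that last stage, (6) gives $N(q,a)z_{l+1}^a\ge1$ for the chosen length $a$ and every kept $q$. In every other stage the chosen length is below $k$, so it was not truncated, and $N(q,a)z_{l+1}^a\ge2^{v_l}$.

Starting from a point of $Q'$, build a cup backwards through the stages with the chosen lengths. The first point of each piece was kept at the preceding stage, so these bounds apply throughout. The slopes increase at the junctions because $u_p$ is monotone. Build a cap in the same way. The number of pairs obtained is at least
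$$z_{l+1}^{-(k-2)}\;2^{\sum v_l-\varepsilon k^2},$$
and their two sizes add up to $k$. With (7), this gives (B). $\square$

*Proof of Theorem 1(iii).* Put $k_0=\lceil(1-\varepsilon)k\rceil$. Suppose, for a contradiction, that $|P|=n$ and
$$N_{k_0}(P)<n^{k_0}\,2^{-(\gamma+32\varepsilon)k^2}.\tag8$$
Fix the following constants, in this order:
$$R=\frac{13}{\varepsilon^2},\quad r_2=\Big\lceil\frac{39}{\delta(\varepsilon)}\Big\rceil,\quad t_2=2r_2(R+1)+1,\quad\eta=\frac{\varepsilon^2}{30t_2},\quad r_1=\Big\lceil\frac{39}{\delta(\eta)}\Big\rceil.$$
For $2\le j\le12/\varepsilon$, we construct $S_j\subset P$ with
$$|S_j|\ge n\,2^{-j\varepsilon^2k/12},\qquad W_{z_j}(S_j)\le2^{39k^2}.\tag9$$

We may take $S_2=P$. Indeed, (8) and (T3) give $N_a(P)z_2^a\le1$ for $a\ge k_0$, while $N_a(P)z_2^a\le2^{2\varepsilon k^2}$ for smaller $a$.

The step from $j$ to $j+1$ consists of two rounds. In a *round*, we apply Proposition 4 with $z=z_j$ and $r\in\{r_1,r_2\}$ to a subset of $S_j$. We then apply Proposition 6 to each of the $R$ resulting sets. The size estimates below show that all sets involved have at least $n2^{-\varepsilon k}$ points.

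*In each round, some set satisfies (A).* Suppose they all satisfy (B). The bounds on $W$ and $U^-$ required in Proposition 5 persist for subsets and for smaller $z$. With $m=l\varepsilon k$, that proposition gives
$$T_{z_l}^+(Q')\ge\beta m^2-16\varepsilon k^2,$$
a bound which is trivial when $m\le3\varepsilon k$. Since $\beta m^2-mk\ge-\gamma k^2$, each product in (B) is at least $n^k2^{-(\gamma+19\varepsilon)k^2}$.

By the choice of $R$, two of the sets have values of $h$ within $\varepsilon k$, and cup counts within a factor $2^{\varepsilon k^2}$. Join the caps of the earlier set to the cups of the later one. By Proposition 4(a), we get at least $n^k2^{-(\gamma+20\varepsilon)k^2}$ convex sets of one size $k'$, with $|k'-k|\le\varepsilon k$. A convex $k_0$-set lies in at most $n^{k'-k_0}$ of them. This contradicts (8) and proves the claim.

*First round.* Shear $S_j$ so that it is increasing, and use $r=r_1$. We obtain a set $S'$ with $|S'|\ge k^{-O(1)}|S_j|$, and a first frame in which
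$$T^+_{z_{j+1}}(S')\le13k^2,\qquad U^-_{z_j}(S')\le2^{\delta(\eta)k^2}.$$

*Second round.* Apply Proposition 5 to $S'$ with $z=2^{2\eta k}/|S'|\le z_j$. By (T1), with probability at least $1/2$ a $z$-sample contains an increasing cup or cap of $t_2$ points. So $S'$ has at least $\frac12z^{-t_2}$ of these. We can therefore use $r=r_2$ in the first frame, with $\rho=2^{-\varepsilon^2k/15-1}$.

We obtain $S_{j+1}\subset S'$ and a second frame in which $T^+_{z_{j+1}}(S_{j+1})\le13k^2$. The two rounds together lose a factor $2^{\varepsilon^2k/15}k^{O(1)}$ in size, which (9) allows.

In the second frame, a convex subset of $S_{j+1}$ splits into an increasing cup, an increasing cap, a decreasing cup and a decreasing cap. By Proposition 4(c), the last two are increasing convex sets in the first frame. There each of them splits into an increasing cup and an increasing cap. Thus
$$\log W_{z_{j+1}}(S_{j+1})\le13k^2+2\cdot13k^2=39k^2,$$
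which completes the induction.

At $j=12/\varepsilon$ we have $z_j=1$. Then (9) gives a set of at least $2^{(12-\varepsilon)k}$ points with at most $2^{39k^2}$ convex subsets. Since $144\beta>42$, this contradicts (ii) for small $\varepsilon$.

So (8) fails for every $P$, and $c_{k_0}\ge2^{-(\gamma+32\varepsilon)k^2}$. Every large integer occurs as $k_0$, and $\varepsilon$ is arbitrarily small. This proves (iii). $\square$

### 2.4 Proof of (iv)

Put $t=\lceil\sqrt k\,\rceil$ and $M=\binom{2t}t$. By (T1) and a shear, there is an increasing set $P_1$ of $M$ points whose cups and caps have at most $t$ edges.

Obtain $P_d$ by replacing each point of $P_1$ with an affine copy of $P_{d-1}$, scaled along the two axes. Make the copies so small that triples from distinct copies keep their orientation. Make them so flat that all slopes inside copies are below all slopes between copies. Put $n=M^d$.

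An edge has *depth $i$* if the smallest nested copy containing it has $nM^{-i}$ points. Along a cup or a cap the depths are monotone, and each depth occurs at most $t$ times. Counting from the shallow end, the $l$-th edge therefore has depth at least $\lfloor(l-1)/t\rfloor\ge l/t-1$.

Choosing the vertices in that order, the number of cups with $e$ edges is at most
$$n\prod_{l=1}^e nM^{1-l/t}\le n^{e+1}M^{\,e-e^2/(2t)}.$$
The same bound holds for caps.

A convex $k$-set is the disjoint union of a nonempty cup and a nonempty cap, with $k-2$ edges in total. Hence
$$N_k(P_d)\le k\,n^kM^{\,k-(k-2)^2/(4t)}.$$
Let $d\to\infty$. As $\log M=2t-O(\log t)$, we get
$$\log c_k\le\log(k\cdot k!)+\Big(k-\frac{(k-2)^2}{4t}\Big)\log M=-\frac{k^2}2+O(k^{3/2}\log k).\qquad\square$$

## 3 The value of the constant

The constant $\gamma$ comes entirely from the chain of subgroups in Section 2.1:
$$\gamma=1-\frac16\sum_{j=1}^5\frac1{|G_j|}=1-\frac16\Big(\frac1{36}+\frac1{12}+\frac16+\frac13+\frac13\Big).$$
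The first term is the Erdős–Szekeres exponent. It accounts for the pairs whose paths are separated by a square of side $6g$. The other terms come from the pairs separated only by smaller squares, which the bound (2) discards.

I have no reason to believe that $91/108$ is optimal. Theorem 1 leaves open whether $-k^{-2}\log c_k$ converges, and what its limit is if it does.

## References

[1] I. Bárány. Sylvester's question: the probability that $n$ points are in convex position. *Ann. Probab.* 27 (1999).

[2] I. Choi, B. Lidický, J. H. Kim and W. Joo. New computational bounds for convex $k$-gons: AI-assisted search and flag algebras. arXiv:2612.20719.

[3] V. Chvátal and G. Klincsek. Finding largest convex subsets. *Congr. Numer.* 29 (1980).

[4] P. Erdős. Some more problems on elementary geometry. *Austral. Math. Soc. Gaz.* 5 (1978).

[5] P. Erdős and R. K. Guy. Crossing number problems. *Amer. Math. Monthly* 80 (1973).

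[6] P. Erdős and G. Szekeres. A combinatorial problem in geometry. *Compositio Math.* 2 (1935).

[7] P. Erdős and G. Szekeres. On some extremum problems in elementary geometry. *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* 3–4 (1960/61).

[8] X. Goaoc, A. Hubard, R. de Joannis de Verclos, J.-S. Sereni and J. Volec. Limits of order types. *Proc. 31st Symposium on Computational Geometry* (2015).

[9] J. E. Goodman and R. Pollack. On the combinatorial classification of nondegenerate configurations in the plane. *J. Combin. Theory Ser. A* 29 (1980).

[10] A. Holmsen, H. N. Mojarrad, J. Pach and G.  Tardos. Two extensions of the Erdős–Szekeres problem. *J. Eur. Math. Soc.* 22 (2020).

[11] J. Körner. Fredman–Komlós bounds and information theory. *SIAM J. Algebraic Discrete Methods* 7 (1986).

[12] J.-F. Marckert. Probability that $n$ random points in a disk are in convex position. arXiv:1402.3512.

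[13] G. Moshkovitz and A. Shapira. Ramsey theory, integer partitions and a new proof of the Erdős–Szekeres theorem. *Adv. Math.* 262 (2014).

[14] A. Pór and P. Valtr. The partitioned version of the Erdős–Szekeres theorem. *Discrete Comput. Geom.* 28 (2002).

[15] A. Suk. On the Erdős–Szekeres convex polygon problem. *J. Amer. Math. Soc.* 30 (2017).

[16] The Erdős–Szekeres conjecture up to a polynomial factor. arXiv:2612.37321.
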